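\documentclass[11pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,braket}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calP}{\mathcal{P}}

\title{The Spectral Gap of the SNAP-Displacement Protocol and\\ Parameter Trainability without a Design Assumption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We study randomly initialized circuits of Selective Number-dependent Arbitrary Phase (SNAP) and Displacement gates on a $d$-level qudit. Ogunkoya, Morris and K\"urk\c{c}\"uo\u{g}lu analyzed their gradients under the assumption that parts of the circuit are unitary 2-designs. We remove this assumption and determine the rate at which all moments of the circuit converge. For displacement amplitudes of variance $\sigma^2$ we prove the following. (a) The spectral gap of one block, taken over all representations of the unitary group, lies between $[44+(d-1)/(2\sigma^2)]^{-1}$ and $12\sigma^2/(d+1)$, so its exact order is $\min\{1,\sigma^2/d\}$. (b) For every $t$, the circuit is a $t$-design of relative error $\epsilon$ after $O\big((1+d/\sigma^2)(t\log d+\log(1/\epsilon))\big)$ blocks. For $\sigma^2\ge d$ this is logarithmic in $d$. (c) The gradient variances of the state and gate cost functions converge, with explicit error bounds, to values that correct the earlier formulas. For the gate cost the value is $2/[d^4(d+1)]$ for every target, of order $d^{-5}$ rather than $d^{-6}$. The proofs rest on a dimension-free fourth-moment inequality for the displacement generator.
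\end{abstract}

\section{Introduction}

A variational quantum algorithm can be trained from a random starting point only if its gradients are large enough to be measured. McClean et al.\ \cite{mcclean} and Cerezo et al.\ \cite{cerezo} showed how to compute their variance when parts of the circuit are unitary 2-designs. To apply this method to a hardware ansatz, one must know at what depth the ansatz becomes a design. General results express that depth through the spectral gap of one layer \cite{larocca,ragone}, which then has to be estimated for the gates at hand.

For a cavity qudit the natural gates are SNAP and Displacement gates, which are universal \cite{krastanov}. Ogunkoya, Morris and K\"urk\c{c}\"uo\u{g}lu \cite{omk} studied the trainability of the block ansatz of F\"osel et al.\ \cite{fosel} built from them. Their two variance formulas assume that a factor of a single block is a 2-design, an assumption that they support numerically but do not prove. A single block $B$ is in fact far from Haar random: $\E|\tr B|^2=d$, whereas the Haar value is $1$. Our objective is to find how fast randomness builds up over many blocks, and to deduce gradient variances that need no design assumption. A different bosonic ansatz, using an ancilla qubit, is analyzed in \cite{zhang}.

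The closest result on designs from these gates is due to Anand et al.\ \cite{anand}. They start from the construction of Nakata et al.\ \cite{nakata}, which alternates random diagonal unitaries in two unbiased bases. They then use numerical evidence that the Fourier transform can be compiled from $O(d)$ gates, and obtain approximate 2-designs from $O(d)$ SNAP and Displacement gates. Scholin et al.\ \cite{scholin} prove exponential convergence to the Haar measure for a broad class of products of conjugated evolutions, and leave the required lengths for specific hardware open. Spectral gaps independent of both the dimension and the moment order were obtained recently by Baer and Haah \cite{baerhaah} for random Pauli rotations and brickwork circuits on qubits; see also \cite{dongfan,anshu}. Those walks use gates that are not native to a single oscillator. To our knowledge, no gap bound with explicit dependence on $d$ was known for the SNAP-Displacement ansatz. We determine its gap up to an absolute constant, for every $d$, every width $\sigma$, and all moment orders together. Displacements of width $\sqrt d$ then give 2-designs with $O(\log d)$ gates in place of $O(d)$.

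Two ideas in the proof are borrowed. One is to bound a gap by squaring a sum of local terms and estimating neighboring pairs. It is due to Knabe \cite{knabe} and was applied to random walks on groups by Caputo \cite{caputo} and in \cite{baerhaah}. The other is the Paley--Zygmund argument, which bounds a random variable away from zero using its second and fourth moments. Our main new ingredient is an operator inequality between these two moments that holds in every representation.

Section \ref{sec:prelim} fixes the model and the notation. Section \ref{sec:main} states two lemmas and the gap theorem, and applies the theorem to the state and gate cost functions. All proofs are in the Appendix.

\section{Preliminaries and Notation}\label{sec:prelim}

The qudit has basis $\ket0,\dots,\ket{d-1}$ with $d\ge2$. For $\alpha\in\mathbb R$ and $\vec\theta\in[0,2\pi)^d$, the Displacement and SNAP gates are
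\begin{equation}\label{eq:gates}
D(\alpha)=\exp\Big(\alpha\sum_{n=1}^{d-1}\sqrt{w_n}\,\big(\ket{n-1}\!\bra n-\ket n\!\bra{n-1}\big)\Big),
\qquad S(\vec\theta)=\sum_{n=0}^{d-1}e^{i\theta_n}\ket n\!\bra n .
\end{equation}
The \emph{cavity} case is $w_n=n$. Then $D(\alpha)=e^{\alpha(a-a^\dagger)}$, where $a$ is the lowering operator truncated to $d$ levels. Our proofs apply to any positive weights that are \emph{concave}, meaning that
\begin{equation}\label{eq:concave}
\delta_n:=w_n-\tfrac12(w_{n-1}+w_{n+1})\ge0\quad(1\le n\le d-1),\qquad\text{where }w_0=w_d=0 .
\end{equation}
This covers the cavity case. It also covers the \emph{spin} case $w_n=n(d-n)/4$, in which $D(\alpha)$ rotates a spin $(d-1)/2$ by the angle $\alpha$. We put
\begin{equation}
\kappa=\min_{1\le n\le d-1}\frac{w_n}{n(d-n)},\qquad
\bar\kappa=\frac{6}{d(d^2-1)}\sum_{n=1}^{d-1}w_n .
\end{equation}
For the cavity, $\kappa=1/(d-1)$ and $\bar\kappa=3/(d+1)$. For the spin, $\kappa=\bar\kappa=1/4$.

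The ansatz, as in \cite{fosel,omk}, is
\begin{equation}\label{eq:ansatz}
U=B_T\cdots B_2B_1,\qquad B_k=D^\dagger(\alpha_k)\,S(\vec\theta_k)\,D(\alpha_k).
\end{equation}
All parameters are independent, and $\E$ denotes the average over them. Each phase $\theta_{k,\nu}$ is uniform on $[0,2\pi)$. The amplitudes $\alpha_k$ have a common law, either Gaussian or uniform on an interval, with any mean and with variance $\sigma^2>0$. The choice $\alpha_k\in[0,2\pi)$ of \cite{omk} has $\sigma^2=\pi^2/3$.

For a Hermitian observable $O$ and a target unitary $U_{\rm t}$, the \textbf{state/observable cost function} and the \textbf{gate cost function} are
\begin{equation}
C_s=1-\tr[OU\rho_0U^\dagger],\quad\rho_0=\ket0\!\bra0,
\qquad\qquad
C_g=1-\tfrac1{d^2}\big|\tr[U_{\rm t}^\dagger U]\big|^2 .
\end{equation}
We write $\partial_{k,\nu}=\partial/\partial\theta_{k,\nu}$, $U_L=B_{k-1}\cdots B_1$ and $U_R=B_T\cdots B_{k+1}$. The symbols $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$ denote the operator (or vector), trace and Hilbert--Schmidt norms. The Haar probability measure on the unitary group $\calU(d)$ is $\mu$.

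\begin{definition}
For a finite-dimensional unitary representation $\pi$ of $\calU(d)$, the \textbf{moment operator} of a block is $M_\pi=\E\,\pi(B_1)$. The \textbf{spectral gap} is
\[
\gamma=1-\sup_\pi\|M_\pi\|,
\]
where the supremum runs over all nontrivial irreducible representations.
\end{definition}

\begin{definition}
Let $\Phi_t(Y)=\E\,[U^{\otimes t}YU^{\dagger\otimes t}]$, and let $\Phi_t^\mu$ be the same map for Haar random $U$. The ensemble is a \textbf{$t$-design of relative error $\epsilon$} if both $(1+\epsilon)\Phi_t^\mu-\Phi_t$ and $\Phi_t-(1-\epsilon)\Phi_t^\mu$ are completely positive.
\end{definition}

Let $\pi$ act on a space $\calH$. Write $E_{ij}$ for the image of $\ket i\!\bra j$ under the complexified derivative of $\pi$, so that
\[
E_{ij}^\dagger=E_{ji},\qquad [E_{ij},E_{kl}]=\delta_{jk}E_{il}-\delta_{li}E_{kj}.
\]
The average $P=\E\,\pi(S(\vec\theta))$ is the orthogonal projector onto the \emph{zero-weight space}
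$\calH_0=\{u: E_{ii}u=0\text{ for all }i\}$. Finally, put
\begin{equation}\label{eq:X}
e_n=E_{n-1,n},\qquad f_n=E_{n,n-1},\qquad X=\sum_{n=1}^{d-1}\sqrt{w_n}\,(e_n+f_n).
\end{equation}
The self-adjoint operator $X$ generates the displacements in the representation $\pi$, up to conjugation by a fixed SNAP gate.

\section{Trainability of Parameters for State and Gate Cost functions}\label{sec:main}

The SNAP average removes everything outside $\calH_0$. A gap therefore follows if displacements move every vector of $\calH_0$ by a definite amount. The next two lemmas control the distribution of $X$ in such a vector. Neither constant depends on the representation.

\begin{lemma}\label{lem:fourth}
For concave weights, in every representation and for every $u\in\calH_0$,
\begin{equation}
\|(1-P)X^2u\|^2\le\tfrac72\,\|PX^2u\|^2 .
\end{equation}
Equivalently, $PX^4P\le\frac92\,(PX^2P)^2$.
\end{lemma}

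\begin{lemma}\label{lem:second}
In every nontrivial irreducible representation, $PX^2P\ge4\kappa P$.
\end{lemma}

A large second moment alone would not give a gap, because it could come from a tiny part of the vector. Lemma \ref{lem:fourth} excludes this and leads to our main result.

\begin{theorem}\label{thm:gap}
For all $d\ge2$, all $\sigma>0$ and all concave weights,
\begin{equation}\label{eq:gap}
\frac1\tau\le\gamma\le4\sigma^2\bar\kappa,\qquad\text{where}\quad\tau:=44+\frac1{2\sigma^2\kappa}.
\end{equation}
In particular, for the cavity,
\begin{equation}\label{eq:gapcavity}
\Big(44+\frac{d-1}{2\sigma^2}\Big)^{-1}\le\gamma\le\min\Big\{1,\frac{12\sigma^2}{d+1}\Big\},
\end{equation}
and for the spin, $(44+2/\sigma^2)^{-1}\le\gamma\le\min\{1,\sigma^2\}$.
\end{theorem}

The upper bound comes from the first moment. So, up to an absolute constant, no higher moment converges more slowly than the first.

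\begin{corollary}\label{cor:design}
For every $t\ge1$ and $0<\epsilon<1$, the ansatz \eqref{eq:ansatz} is a $t$-design of relative error $\epsilon$ whenever
\begin{equation}
T\ge\tau\,\big(2t\ln d+\ln(1/\epsilon)\big).
\end{equation}
Conversely, for the cavity with $24\sigma^2\le d+1$, this property requires $T\ge\frac{d+1}{24\sigma^2}\ln(1/\epsilon)$.
\end{corollary}

For the initialization of \cite{omk} we have $\tau=44+3(d-1)/(2\pi^2)$. At fixed $t$ and $\epsilon$, the design depth is then between $\Omega(d)$ and $O(d\log d)$. For $\sigma^2\ge d$ we have $\tau<45$, and $O(\log d)$ blocks suffice. We do not claim that the factor $t\ln d$ is optimal.

These statements concern the $d$-level gates \eqref{eq:gates}. A physical cavity follows this model only while the population near the cutoff is negligible, and this fails for wide displacements or deep circuits. For a spin qudit no truncation is involved, and $\sigma$ of order one already gives a constant gap.

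\subsection{Trainability of Parameters for State/Observable Cost function}

For either cost function $C$, let $h_m(C)$ be the $m$-th moment of $\partial_{k,\nu}C$ when $U_L$ and $U_R$ are replaced by independent Haar random unitaries. Let $O_0=O-(\tr O/d)\mathbf 1$, so that $\|O_0\|_2^2=\tr O^2-(\tr O)^2/d$.

\begin{prop}\label{prop:state}
For all $T$, $k$ and $\nu$ we have $\E\,\partial_{k,\nu}C_s=0$. For every $m\ge1$,
\begin{equation}\label{eq:statemoments}
\big|\E(\partial_{k,\nu}C_s)^m-h_m(C_s)\big|\le\|O_0\|_2^m\,\big(e^{-(k-1)/\tau}+e^{-(T-k)/\tau}\big).
\end{equation}
Moreover,
\begin{equation}\label{eq:statevar}
\Var[\partial_{k,\nu}C_s]=\frac{2(1+\eta)}{d(d+1)^2}\Big(\tr O^2-\frac{(\tr O)^2}{d}\Big),
\qquad|\eta|\le d(d+1)^2\,e^{-\min\{k-1,\,T-k\}/\tau}.
\end{equation}
\end{prop}

The variance is thus known to relative error $\epsilon$ in every block at distance at least $\tau\ln(d(d+1)^2/\epsilon)$ from both ends of the circuit. For $O=\ket0\!\bra0$ its limit is $2(d-1)/[d^2(d+1)^2]$. For the number operator the limit is $(d-1)/[6(d+1)]$, which stays bounded away from zero.

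Proposition 1 of \cite{omk} has $(d-1)(d+1)^2$ in place of $d(d+1)^2$. The difference comes from the Haar fourth moment $\int|W_{00}|^4d\mu(W)$, which equals $2/[d(d+1)]$ and is taken there to be half of that.

\subsection{Trainability of Parameters for Gate Cost function}

For the gate cost only the total depth matters, so the result applies to every block.

\begin{prop}\label{prop:gate}
For all $T$, $k$, $\nu$ and every target $U_{\rm t}$ we have $\E\,\partial_{k,\nu}C_g=0$. For every $m\ge1$,
\begin{equation}\label{eq:gatemoments}
\big|\E(\partial_{k,\nu}C_g)^m-h_m(C_g)\big|\le\Big(\frac{2(d-1)}{d^2}\Big)^me^{-(T-1)/\tau}.
\end{equation}
Moreover,
\begin{equation}\label{eq:gatevar}
\Var[\partial_{k,\nu}C_g]=\frac{2(1+\eta)}{d^4(d+1)},\qquad|\eta|\le2d^3e^{-(T-1)/\tau}.
\end{equation}
Conversely, for the cavity with $24\sigma^2\le d+1$ and the target $U_{\rm t}=\mathbf 1$,
\begin{equation}\label{eq:gatelower}
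\frac1d\sum_{\nu=0}^{d-1}\Var[\partial_{k,\nu}C_g]\ge\frac{2}{d^4(d+1)}\Big(1+\frac34\,e^{-24\sigma^2T/(d+1)}\Big).
\end{equation}
\end{prop}

Proposition 2 of \cite{omk} gives a variance of order $d^{-6}$ with a term that depends on the target. By \eqref{eq:gatevar}, the deep-circuit variance is larger by a factor of order $d$ and is the same for all targets. By \eqref{eq:gatelower}, the time scale $d/\sigma^2$ in this convergence cannot be shortened. The limits in both propositions depend on the hardware only through $d$ and $O$. The gates and the initialization determine how soon the limits are reached.

\appendix
\section{Appendix}

We first record three known facts.

\begin{enumerate}
\item[(F1)] \emph{Schur orthogonality.} For an irreducible representation $\pi$ of dimension $N$ and an operator $Y$ on its space, $\int|\tr[\pi(W)Y]|^2d\mu(W)=\|Y\|_2^2/N$.
\item[(F2)] For a Haar random pure state $\psi$ and a rank-one projector $Q$, the overlap $p=\tr[Q\psi]$ has mean $1/d$ and second moment $2/[d(d+1)]$.
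\item[(F3)] If $\big\|\E\,[U^{\otimes t}\otimes\bar U^{\otimes t}]-\int W^{\otimes t}\otimes\bar W^{\otimes t}d\mu(W)\big\|\le\eta$, then the ensemble is a $t$-design of relative error $d^{2t}\eta$ \cite[Lemma 4]{bhh}.
\end{enumerate}

For $u\in\calH_0$ we abbreviate $\langle u,Yu\rangle$ to $\langle Y\rangle$, and $\{\cdot,\cdot\}$ is the anticommutator. We have $[e_n,f_m]=0$ for $n\ne m$, and $[e_n,e_m]=[f_n,f_m]=0$ for $|n-m|\ge2$. On $\calH_0$ define
\[
c_n=f_ne_n=e_nf_n .
\]
This is the Casimir operator of the $\mathfrak{su}(2)$ on the levels $n-1$ and $n$. It preserves $\calH_0$, and its eigenvalues are $\ell(\ell+1)$ with integer $\ell\ge0$. The spin-$\ell$ ladder formulas give
\begin{equation}\label{eq:ladder}
\|e_n^2u\|^2=\|f_n^2u\|^2=\langle c_n^2-2c_n\rangle\ge0 .
\end{equation}
For $1\le n\le d-2$, write $e,f,c$ for $e_n,f_n,c_n$ and $e',f',c'$ for $e_{n+1},f_{n+1},c_{n+1}$, and define
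\begin{align}
F_n&=\big\langle\tfrac12(c^2+c'^2)+\{c,c'\}\big\rangle,\\
G_n&=\|e^2u\|^2+\|e'^2u\|^2+\|\{e,e'\}u\|^2+\|\{f,f'\}u\|^2+4\|ef'u\|^2+4\|fe'u\|^2 .
\end{align}

\begin{lemma}\label{lem:three}
For every $u\in\calH_0$ we have $0\le G_n\le14F_n$.
\end{lemma}

\begin{proof}
Rename the levels $n-1,n,n+1$ as $1,2,3$, so that $e=E_{12}$ and $e'=E_{23}$. On $\calH_0$ put
\[
b=c+c',\qquad Z=\{c,c'\},\qquad c_{13}=E_{31}E_{13}=E_{13}E_{31}.
\]

\emph{Step 1: $c_{13}\le b^2+b$.} The self-adjoint operator $\hat b=E_{12}E_{21}+E_{32}E_{23}$ equals $b$ on $\calH_0$. It satisfies $[E_{13},\hat b]=-E_{12}E_{23}+E_{12}E_{23}=0$, so it also commutes with $E_{31}$. Thus $b$ and $c_{13}$ commute. Take a joint eigenvector $u_0\in\calH_0$ with eigenvalues $\beta$ and $\ell(\ell+1)$. The vector $z=E_{13}^\ell u_0$ is nonzero, and it satisfies $\hat bz=\beta z$ and $(E_{11}-E_{22})z=\ell z$. Hence
\[
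\beta\|z\|^2=\|E_{21}z\|^2+\|E_{23}z\|^2\ge\|E_{21}z\|^2=\|E_{12}z\|^2+\ell\|z\|^2 .
\]
So $\beta\ge\ell$, and $\ell(\ell+1)\le\beta^2+\beta$.

\emph{Step 2: an exact formula for $G_n$.} Let $x=ee'u$ and $y=e'eu$. Since $[e,f']=0$,
\[
\langle cc'\rangle=\langle fef'e'\rangle=\langle ff'ee'\rangle=\langle y,x\rangle .
\]
Also $x-y=E_{13}u$. Therefore $2\,{\rm Re}\langle x,y\rangle=\langle Z\rangle$ and $\|x-y\|^2=\langle c_{13}\rangle$, which give
\begin{equation}\label{eq:xy}
\|x\|^2+\|y\|^2=\langle Z+c_{13}\rangle,\qquad\|\{e,e'\}u\|^2=\|x+y\|^2=\langle2Z+c_{13}\rangle .
\end{equation}
The same calculation, using $c=ef$, $c'=e'f'$ and $[f,f']=-E_{31}$, gives $\|\{f,f'\}u\|^2=\langle2Z+c_{13}\rangle$.

The commutator $[e,f]=E_{11}-E_{22}$ acts as $-1$ on $e'u$, so $\|x\|^2=\|fe'u\|^2+\langle c'\rangle$. Likewise $[e',f']=E_{22}-E_{33}$ acts as $-1$ on $eu$, so $\|y\|^2=\|ef'u\|^2+\langle c\rangle$. With \eqref{eq:xy} this yields
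\[
\|ef'u\|^2+\|fe'u\|^2=\langle Z+c_{13}-b\rangle .
\]
By \eqref{eq:ladder} and $c^2+c'^2=b^2-Z$, we have $\|e^2u\|^2+\|e'^2u\|^2=\langle b^2-Z-2b\rangle$. Adding the terms,
\[
G_n=\langle b^2+7Z+6(c_{13}-b)\rangle .
\]
Step 1 bounds this by $7\langle b^2+Z\rangle$. Since $F_n=\frac12\langle b^2+Z\rangle$, we get $G_n\le14F_n$. Finally, $G_n\ge0$ by definition.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:fourth}]
Put $A=\sum_nw_nc_n$ on $\calH_0$. For $u\in\calH_0$, expanding \eqref{eq:X} gives
\begin{equation}\label{eq:X2}
X^2u=2Au+\sum_nw_n(e_n^2+f_n^2)u+\sum_{n<m}\sqrt{w_nw_m}\,\big(\{e_n,e_m\}+\{f_n,f_m\}+2e_nf_m+2f_ne_m\big)u .
\end{equation}
Let $r_n$ be the simple root by which $e_n$ shifts weights. The terms after $2Au$ have the weights $\pm2r_n$ and $\pm r_n\pm r_m$. The simple roots are linearly independent, so these weights are nonzero and distinct. Hence the terms are mutually orthogonal, and $PX^2u=2Au$.

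If $m\ge n+2$, the two copies of $\mathfrak{su}(2)$ commute. Each of the four vectors $\{e_n,e_m\}u$, $\{f_n,f_m\}u$, $2e_nf_mu$, $2f_ne_mu$ then has squared norm $4\langle c_nc_m\rangle$. Put
\[
\Delta=\sum_{m\ge n+2}w_nw_m\langle c_nc_m\rangle\ge0 .
\]
By \eqref{eq:concave}, $w_n^2=w_n\delta_n+\frac12w_{n-1}w_n+\frac12w_nw_{n+1}$. We use this to share each term carrying $w_n^2$ between the two neighboring pairs, and obtain
\begin{align}
\|(1-P)X^2u\|^2&=2\sum_{n=1}^{d-1}w_n\delta_n\langle c_n^2-2c_n\rangle+\sum_{n=1}^{d-2}w_nw_{n+1}G_n+16\Delta,\label{eq:off}\\
\|Au\|^2&=\sum_{n=1}^{d-1}w_n\delta_n\langle c_n^2\rangle+\sum_{n=1}^{d-2}w_nw_{n+1}F_n+2\Delta .\label{eq:diag}
\end{align}
Since $\delta_n\ge0$, Lemma \ref{lem:three} shows that each term of \eqref{eq:off} is at most $14$ times the corresponding term of \eqref{eq:diag}. So $\|(1-P)X^2u\|^2\le14\|Au\|^2=\frac72\|PX^2u\|^2$. Adding $\|PX^2u\|^2$ to both sides gives the operator form.
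\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:second}]
Apply \eqref{eq:diag} to the weights $n(d-n)$, for which $\delta_n=1$. Write $A_*=\sum_nn(d-n)c_n$. Since $F_n\ge0$ and $\Delta\ge0$, \eqref{eq:ladder} gives
\[
\langle A_*^2\rangle\ge\sum_nn(d-n)\langle c_n^2\rangle\ge2\langle A_*\rangle .
\]
Every nonzero eigenvalue of the positive semidefinite operator $A_*$ is therefore at least $2$.

A vector in the kernel of $A_*$ is annihilated by all $e_n$, $f_n$ and $E_{ii}$. These generate the full Lie algebra, so the vector is invariant under $\calU(d)$. In a nontrivial irreducible representation it must vanish. Thus $A_*\ge2$, and $PX^2P=2A\ge2\kappa A_*\ge4\kappa$ on $\calH_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
Let $J=\sum_n\sqrt{w_n}(\ket{n-1}\!\bra n+\ket n\!\bra{n-1})$ and $S_0=\sum_ni^n\ket n\!\bra n$. Then $D(\alpha)=S_0e^{i\alpha J}S_0^\dagger$, and $S_0$ commutes with all SNAP gates. Hence $M_\pi$ is unitarily equivalent to
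\begin{equation}
M=\E\,\big[e^{-i\alpha X}Pe^{i\alpha X}\big].
\end{equation}
This is an average of orthogonal projectors, so $0\le M\le1$.

The characteristic function $\chi(\xi)=\E\,e^{i\xi\alpha}$ satisfies
\begin{equation}\label{eq:char}
|\chi(\xi)|^2\le\frac1{1+\sigma^2\xi^2}.
\end{equation}
For a Gaussian law this is $e^{-s}\le1/(1+s)$ with $s=\sigma^2\xi^2$. For a uniform law, $|\chi(\xi)|=|\sin y/y|$ with $y^2=3\sigma^2\xi^2$, and we need $1/\sin^2y\ge1/y^2+1/3$. For $0<|y|<\pi$ this holds because the Laurent series $1/\sin^2y=y^{-2}+\frac13+\cdots$ has nonnegative coefficients. For $|y|\ge\pi$ the right side is less than $1$.

\emph{Lower bound.} Fix a nontrivial irreducible $\pi$. Let $v$ be a unit eigenvector of $M$ for its largest eigenvalue $1-\delta$. We may assume $\delta<1$. Then
\begin{equation}\label{eq:delta}
\E\,\|(1-P)e^{i\alpha X}v\|^2=\delta .
\end{equation}

\emph{Step 1: $v$ is almost invariant under displacements.} Let $R$ be the image under $\pi$ of the parity gate $\sum_n(-1)^n\ket n\!\bra n$, which is a SNAP gate. It is a self-adjoint unitary that acts as the identity on $\calH_0$, so $R\ge2P-1$. Also $RXR=-X$, so $e^{-i\alpha X}Re^{i\alpha X}=Re^{2i\alpha X}$. Averaging over $\alpha$,
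\[
1-2\delta\le\langle v,R\,\chi(2X)v\rangle\le\|\chi(2X)v\| .
\]
It follows that $\|\chi(2X)v\|^2\ge1-4\delta$; for $\delta>1/2$ this is trivial. Put $g(x)=4\sigma^2x^2/(1+4\sigma^2x^2)$. By \eqref{eq:char}, $g(x)\le1-|\chi(2x)|^2$, and so $\langle v,g(X)v\rangle\le4\delta$.

By \eqref{eq:delta} there is an $\alpha_0$ for which the unit vector $z=e^{i\alpha_0X}v$ satisfies
\begin{equation}\label{eq:z}
\|(1-P)z\|^2\le\delta,\qquad\langle z,g(X)z\rangle\le4\delta .
\end{equation}

\emph{Step 2: a test vector.} Put $p=\|Pz\|$, so that $p^2\ge1-\delta>0$. By Lemma \ref{lem:second}, $PX^2P$ is invertible on $\calH_0$. Let $u\in\calH_0$ solve $PX^2u=Pz$. Lemmas \ref{lem:fourth} and \ref{lem:second} give
\begin{equation}\label{eq:u}
\|(1-P)X^2u\|^2\le\tfrac72p^2,\qquad\|X^2u\|^2\le\tfrac92p^2,\qquad\|Xu\|^2=\langle u,Pz\rangle\le\frac{p^2}{4\kappa}.
\end{equation}
We write
\[
p^2=\langle z,PX^2u\rangle=\langle z,X^2u\rangle-\langle(1-P)z,(1-P)X^2u\rangle .
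\]
The last term has modulus at most $p\sqrt{7\delta/2}$. For the first term we use the identity
$x^2=g(x)^{1/2}\,\big(x^4+x^2/(4\sigma^2)\big)^{1/2}$. The Cauchy--Schwarz inequality, \eqref{eq:z} and \eqref{eq:u} give
\[
|\langle z,X^2u\rangle|\le\langle z,g(X)z\rangle^{1/2}\Big(\|X^2u\|^2+\frac{\|Xu\|^2}{4\sigma^2}\Big)^{1/2}
\le p\sqrt\delta\,\Big(18+\frac1{4\sigma^2\kappa}\Big)^{1/2}.
\]
Dividing by $p$ and squaring,
\[
1-\delta\le p^2\le\delta\Big[\Big(18+\frac1{4\sigma^2\kappa}\Big)^{1/2}+\sqrt{\tfrac72}\,\Big]^2\le\delta\Big(43+\frac1{2\sigma^2\kappa}\Big).
\]
Thus $\delta\ge1/\tau$ for every nontrivial irreducible $\pi$.

\emph{Upper bound.} Take the adjoint representation on traceless matrices, where $X=[J,\cdot\,]$. Let $\lambda_1$ be the largest eigenvalue of $M$ in this representation. The matrix $N=\sum_n(n-\frac{d-1}2)\ket n\!\bra n$ lies in $\calH_0$ and satisfies
\[
\|N\|_2^2=\frac{d(d^2-1)}{12},\qquad\|XN\|_2^2=2\sum_nw_n .
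\]
Let $\bar\alpha=\E\alpha$. Since $(1-P)N=0$, we have $\|(1-P)e^{i(\alpha-\bar\alpha)X}N\|_2\le|\alpha-\bar\alpha|\,\|XN\|_2$. Testing $M$ on $e^{-i\bar\alpha X}N$ gives
\begin{equation}\label{eq:lambda1}
\gamma\le1-\lambda_1\le\sigma^2\,\frac{\|XN\|_2^2}{\|N\|_2^2}=4\sigma^2\bar\kappa .\qedhere
\end{equation}
\end{proof}

For the remaining proofs let $\Ad(W)Y=WYW^\dagger$. Put $\pi_m=\Ad^{\otimes m}$, $M_m=M_{\pi_m}$ and $\calP_m=\int\pi_m(W)\,d\mu(W)$. The operator $\calP_m$ projects onto the invariant vectors, on which $M_m$ is the identity. Their orthogonal complement is a sum of nontrivial irreducible representations, so Theorem \ref{thm:gap} gives
\begin{equation}\label{eq:contract}
\|M_m^s-\calP_m\|\le e^{-s/\tau}\qquad(s\ge0,\ m\ge1).
\end{equation}
For the cavity with $24\sigma^2\le d+1$, \eqref{eq:lambda1} and the inequality $1-x\ge e^{-2x}$ on $[0,\frac12]$ give
\begin{equation}\label{eq:slow}
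\lambda_1\ge e^{-24\sigma^2/(d+1)} .
\end{equation}

\begin{proof}[Proof of Corollary \ref{cor:design}]
The blocks are independent, so $\E\,\pi_t(U)=M_t^T$. The first claim follows from \eqref{eq:contract} and (F3).

For the converse, a $t$-design of relative error $\epsilon$ is a 1-design of the same error, as one sees by fixing the inputs of $t-1$ copies and tracing them out. The trace of a completely positive map, viewed as a linear operator on matrices, is nonnegative. Hence $\tr\Phi_1\le(1+\epsilon)\tr\Phi_1^\mu=1+\epsilon$. On the other hand $M_1\ge0$, so $\tr\Phi_1=\tr M_1^T\ge1+\lambda_1^T$. Thus $\lambda_1^T\le\epsilon$, and \eqref{eq:slow} finishes the proof.
\end{proof}

We pass from design error to gradient error in the manner of Holmes et al.\ \cite{holmes}. Let
\[
Q_\nu=D^\dagger(\alpha_k)\ket\nu\!\bra\nu D(\alpha_k),\qquad\calL_\nu=i[Q_\nu,\cdot\,].
\]
Then $\partial_{k,\nu}B_k=iB_kQ_\nu$ and $\partial_{k,\nu}\Ad(B_k)=\Ad(B_k)\calL_\nu$. In the basis $\ket{\tilde\jmath}=D^\dagger(\alpha_k)\ket j$,
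\begin{equation}\label{eq:L}
\calL_\nu\ket{\tilde\jmath}\!\bra{\tilde l}=i(\delta_{j\nu}-\delta_{l\nu})\ket{\tilde\jmath}\!\bra{\tilde l}.
\end{equation}
So $\calL_\nu$ annihilates the identity matrix and maps into the traceless matrices. Its norms are $\|\calL_\nu\|=1$ and $\|\calL_\nu\|_1=\|\calL_\nu\|_2^2=2(d-1)$. Both cost functions are $2\pi$-periodic in the uniform variable $\theta_{k,\nu}$, so their derivatives have mean zero at every depth.

\begin{proof}[Proof of Proposition \ref{prop:state}]
In the Hilbert--Schmidt inner product,
\[
\partial_{k,\nu}C_s=-\big\langle O_0,\ \Ad(U_R)\Ad(B_k)\,\calL_\nu\Ad(U_L)\rho_0\big\rangle .
\]
The unitaries $U_L$, $B_k$ and $U_R$ are independent, and $\calL_\nu$ depends only on block $k$. Therefore
\[
\E(\partial_{k,\nu}C_s)^m=(-1)^m\big\langle O_0^{\otimes m},\ M_m^{T-k}\,\Xi\,M_m^{k-1}\rho_0^{\otimes m}\big\rangle,
\qquad\Xi=\E\,[\pi_m(B_k)\calL_\nu^{\otimes m}],
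\]
and $\|\Xi\|\le1$. Replacing both powers of $M_m$ by $\calP_m$ gives $h_m(C_s)$. Making the replacements one at a time and using \eqref{eq:contract} proves \eqref{eq:statemoments}.

To compute $h_2(C_s)$, put $\psi=U_L\rho_0U_L^\dagger$ and $p=\tr[Q_\nu\psi]$. Then $\|\calL_\nu\psi\|_2^2=2p(1-p)$. We average over $U_R$ by (F1), applied to the adjoint representation of dimension $d^2-1$, and then over $U_L$ by (F2):
\[
h_2(C_s)=\frac{\|O_0\|_2^2}{d^2-1}\cdot2\Big(\frac1d-\frac2{d(d+1)}\Big)=\frac{2\|O_0\|_2^2}{d(d+1)^2}.
\]
Together with the case $m=2$ of \eqref{eq:statemoments}, this gives \eqref{eq:statevar}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:gate}]
Put $V=U_LU_{\rm t}^\dagger U_RB_k$. Since $|\tr W|^2=\tr\Ad(W)$, cyclicity of the trace gives
\[
\partial_{k,\nu}C_g=-d^{-2}\tr[\Ad(V)\calL_\nu].
\]
Consequently,
\begin{equation}\label{eq:gatem}
\E(\partial_{k,\nu}C_g)^m=(-d^{-2})^m\,\E\,\tr\big[M_m^{k-1}\pi_m(U_{\rm t}^\dagger)M_m^{T-k}\pi_m(B_k)\,\calL_\nu^{\otimes m}\big].
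\end{equation}
Each of the four factors in front of $\calL_\nu^{\otimes m}$ is the identity on the invariant vectors and preserves their orthogonal complement. By \eqref{eq:contract}, their product is within $e^{-(T-1)/\tau}$ of $\calP_m$ in operator norm. Replacing the product by $\calP_m$ gives $h_m(C_g)$. Since $\|\calL_\nu^{\otimes m}\|_1=(2(d-1))^m$, this proves \eqref{eq:gatemoments}.

In the Haar model $V$ is Haar random and independent of $\calL_\nu$. By (F1) for the adjoint representation,
\[
h_2(C_g)=\frac1{d^4}\cdot\frac{2(d-1)}{d^2-1}=\frac2{d^4(d+1)} .
\]
The relative error in \eqref{eq:gatemoments} for $m=2$ is at most $2(d-1)^2(d+1)e^{-(T-1)/\tau}$, which gives \eqref{eq:gatevar}.

Now let $U_{\rm t}=\mathbf 1$. Averaging $\pi_2(B_k)$ over $\vec\theta_k$ gives the projector onto the span of the vectors
\[
\ket{\tilde\jmath}\!\bra{\tilde\jmath}\otimes\ket{\tilde l}\!\bra{\tilde l}\quad(\text{all }j,l),
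\qquad\qquad
\ket{\tilde\jmath}\!\bra{\tilde l}\otimes\ket{\tilde l}\!\bra{\tilde\jmath}\quad(j\ne l).
\]
By \eqref{eq:L}, $\sum_\nu\calL_\nu^{\otimes2}$ is $0$ on the first family and $2$ on the second. Let $\Pi$ be the projector onto the span of the second family; it depends on $\alpha_k$. Then \eqref{eq:gatem} becomes
\begin{equation}\label{eq:sumvar}
\sum_\nu\Var[\partial_{k,\nu}C_g]=2d^{-4}\tr\big[M_2^{T-1}\,\E\Pi\big].
\end{equation}
With $\calP_2$ in place of $M_2^{T-1}$, the right side equals $d\,h_2(C_g)$.

Let $Y$ be a traceless matrix with $\|Y\|_2=1$ and $M_1Y=\lambda_1Y$. Put $\zeta=d^{-1/2}(Y\otimes\mathbf 1)\,{\rm SWAP}$. The map $Y\mapsto\zeta$ is an isometry that intertwines the adjoint representation with $\pi_2$. So $\zeta$ is a unit eigenvector of $M_2$ with eigenvalue $\lambda_1$, orthogonal to the invariant vectors. Since $M_2\ge0$,
\[
M_2^{T-1}\ge\calP_2+\lambda_1^{T-1}\ket\zeta\!\bra\zeta .
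\]
The coefficient of $\ket{\tilde\jmath}\!\bra{\tilde l}\otimes\ket{\tilde l}\!\bra{\tilde\jmath}$ in $\zeta$ is $d^{-1/2}\bra{\tilde\jmath}Y\ket{\tilde\jmath}$. Therefore
\[
\E\langle\zeta,\Pi\zeta\rangle=\frac{d-1}d\;\E\sum_j\big|\bra{\tilde\jmath}Y\ket{\tilde\jmath}\big|^2
=\frac{d-1}d\,\langle Y,M_1Y\rangle=\frac{d-1}d\,\lambda_1 .
\]
Substituting into \eqref{eq:sumvar} and using $\E\Pi\ge0$, we obtain
\[
\frac1d\sum_\nu\Var[\partial_{k,\nu}C_g]\ge\frac2{d^4(d+1)}\Big(1+\big(1-d^{-2}\big)\lambda_1^T\Big).
\]
Now \eqref{eq:gatelower} follows from $d\ge2$ and \eqref{eq:slow}.
\end{proof}

\end{document}
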